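\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ang}{\mathrm{ang}}
\newcommand{\sls}{\mathrm{ss}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm d}
\title[Breaking of Dilation Symmetry]{Breaking of Dilation Symmetry in\\Maz'ya's Weighted Hessian--Gradient Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We consider the best constant in Maz'ya's inequality
\[
\int_{\R^2}|\nabla\psi|^p|x|^{p(\gamma-1)}\dd x\le C\int_{\R^2}|D^2\psi|_{\mathrm F}^p|x|^{p\gamma}\dd x,
\]
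and put $a=\gamma-1+2/p$. At $p=2$ this constant is determined by homogeneous profiles. We prove that this fails for large $p$. For every fixed $a>-1$, $a\ne0$, the best constant exceeds the best homogeneous one by a factor that grows exponentially in $p$. For $a\le-1$ there is no exponential gap. When $a\ge1$, no homogeneous or spiral profile improves on the radial constant $(1+a^2)^{-p/2}$. Nevertheless, the logarithm of the ratio of the best constant to the radial one is $(2+o(1))p/a^4+O(1)$ as $a\to\infty$. We also locate the positive transition up to absolute constants: the radial constant is sharp for $a\ge Kp^{1/4}$ and is not sharp for $0<a\le p^{1/4}/K$.
\end{abstract}
\maketitle

\section{Introduction and main results}
Fix $1\le p<\infty$ and $\gamma\in\R$, and set
\[
a=\gamma-1+\frac2p,\qquad \beta=1-a,\qquad B=1+a^2.
\]
Let $C_p(a)$ be the least constant such that
\begin{equation}\label{eq:main}
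\int_{\R^2}|\nabla\psi|^p|x|^{p(\gamma-1)}\dd x\le C_p(a)\int_{\R^2}|D^2\psi|_{\mathrm F}^p|x|^{p\gamma}\dd x
\end{equation}
for all real $\psi\in C_c^\infty(\R^2)$ for which both integrals are finite. Here $|\cdot|_{\mathrm F}$ is the Frobenius norm. Maz'ya \cite[Section~3.11]{Mazya} asked for the value of this constant when $a\ne0$.

The answer for $p=2$ is due to Costin and Maz'ya \cite{CM}; remainder terms were added in \cite{HT}. The case of general $p$ was taken up by Shaimerdenov and Yessirkegenov \cite{SY} and by Das \cite{Das}. Both papers find the leading behaviour as $a\to0$ and the best constant $C_p^{\rad}(a)$ for radial functions, and they show that
\begin{equation}\label{eq:universal}
B^{-p/2}=C_p^{\rad}(a)\le C_p(a)\le|a|^{-p}.
\end{equation}
They also give parameter regions in which $C_p=C_p^{\rad}$. For $p>2$ and $a>0$, both require $a\ge\sqrt{2p^2+8}-p-1$, which grows linearly in $p$.

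The inequality is invariant under rotations and dilations. It is therefore natural to test it on the \emph{self-similar profiles}
\begin{equation}\label{eq:ss}
\psi=r^\beta\,\Phi(\theta+\xi\log r),\qquad \Phi\in C^\infty(S^1),\quad \xi\in\R.
\end{equation}
When $\beta=0$ we allow a multiple of $\log r$ to be added. For such a profile, the ratio of the two integrals in \eqref{eq:main} over a centred annulus does not depend on the annulus. Let $C_p^{\sls}(a)$ be the supremum of this ratio, and let $C_p^{\ang}(a)$ be the supremum over the homogeneous, or \emph{angular}, profiles with $\xi=0$. A cutoff in $\log r$ gives
\[
C_p^{\rad}\le C_p^{\ang}\le C_p^{\sls}\le C_p.
\]
Angular profiles yield the constant at $p=2$, the leading term as $a\to0$, and every exact value found in \cite{Das,SY}. Das \cite[Section~7]{Das} left open whether they always determine $C_p(a)$, or whether oscillation in $\log r$ can be necessary. If they did, Maz'ya's problem would reduce to an ordinary differential equation on the circle.

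Our first theorem shows that they do not, and identifies all weights for which they miss the exponential order of the constant.

\begin{theorem}\label{thm:angular}
Fix $a\ne0$. If $a>-1$, then
\[
\liminf_{p\to\infty}\left(\frac{C_p(a)}{C_p^{\ang}(a)}\right)^{1/p}>1.
\]
If $a\le-1$, then $C_p(a)^{1/p}$ and $C_p^{\ang}(a)^{1/p}$ both tend to $1/|a|$.
\end{theorem}

On the half-line $a\ge1$, spirals are of no help either, and we can measure the gap.

\begin{theorem}\label{thm:gap}
Let $a\ge1$ and $1\le p<\infty$.
\begin{enumerate}
\item[(i)] $C_p^{\sls}(a)=C_p^{\ang}(a)=B^{-p/2}$.
\item[(ii)] There are absolute constants $c,K>0$ such that
\[
c\,e^{cp/a^4}\le B^{p/2}C_p(a)\le3\,e^{Kp/a^4}.
\]
\item[(iii)] For each $\eta>0$ there is $K_\eta$, independent of $p$, such that for $a\ge K_\eta$,
\[
(2-\eta)\frac p{a^4}-K_\eta\le\log\bigl(B^{p/2}C_p(a)\bigr)\le(2+\eta)\frac p{a^4}+\log3.
\]
\end{enumerate}
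\end{theorem}

The last theorem determines the order of the transition to the radial branch.

\begin{theorem}\label{thm:transition}
There is an absolute constant $K$ such that, for every $1\le p<\infty$,
\[
C_p(a)=B^{-p/2}\quad\text{if } a\ge Kp^{1/4},\qquad
C_p(a)>B^{-p/2}\quad\text{if } 0<a\le p^{1/4}/K.
\]
\end{theorem}

For the Caffarelli--Kohn--Nirenberg inequalities, linear stability of the radial optimizer decides symmetry; see \cite{DEL}, and \cite{FLZ} for general $p$. The situation here is very different. By the proof of \cite[Theorem~5.5]{Das}, a negative second variation at the radial state produces a profile \eqref{eq:ss} that improves on it. Theorem~\ref{thm:gap}(i) therefore shows that the radial state is linearly stable for all $a\ge1$ and all $p$. For large $p$, it fails to be optimal on an interval of such $a$ whose length is of order $p^{1/4}$.

The mechanism is hyperbolic. For large $p$, the quotient compares the supremum of the gradient with that of the Hessian. Linearizing the Hessian norm at the radial state gives a wave operator in $(\log r,\theta)$ when $a>0$. We let two fronts of this operator cross, so that the gradient at the crossing rises by more than the Hessian does anywhere.

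Section~\ref{sec:cyl} recalls the cylinder formulation. Theorem~\ref{thm:angular} is proved for $a<1$ in Section~\ref{sec:ang}. Section~\ref{sec:gap} contains the proof of Theorem~\ref{thm:gap}, which supplies the case $a\ge1$. Theorem~\ref{thm:transition} is proved in Section~\ref{sec:rad}, and Section~\ref{sec:rest} lists what is still unknown.

\section{The problem on the cylinder}\label{sec:cyl}
Put $t=\log r$ and write $\nabla\psi=r^{-a}(ue_r+ze_\theta)$. A pair $U=(u,z)$ on $\R\times S^1$ is \emph{compatible} if
\begin{equation}\label{eq:comp}
u_\theta=z_t+\beta z.
\end{equation}
For such a pair, let $\rho=|U|$ and $QU=(X,\sqrt2S,T)$, where
\[
X=u_t-au,\qquad S=z_t-az=u_\theta-z,\qquad T=z_\theta+u.
\]
With $U^\perp=(-z,u)$, this reads
\begin{equation}\label{eq:rows}
(X,S)=U_t-aU,\qquad (S,T)=U_\theta+U^\perp.
\end{equation}
By \cite[Proposition~2.2]{Das},
\begin{equation}\label{eq:sup}
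C_p(a)=\sup\frac{\int|U|^p\dd t\dd\theta}{\int|QU|^p\dd t\dd\theta},
\end{equation}
the supremum being over nonzero smooth compatible pairs of compact support. The inequality $|a|\norm{V}_p\le\norm{V_t-aV}_p$ of \cite[Proposition~2.8]{Das}, applied to $V=(u,\sqrt2z)$, gives
\begin{equation}\label{eq:shift}
|a|\,\norm{(u^2+2z^2)^{1/2}}_p\le\norm{QU}_p.
\end{equation}

A function $\chi(t,\theta)$ defines the compatible pair $P\chi=(\chi_t+\beta\chi,\chi_\theta)$, which corresponds to $\psi=r^\beta\chi$. We abbreviate $Q(P\chi)$ to $Q\chi$. Pairs $(h(t),0)$ are also compatible. If $h$, $\chi$ and their derivatives up to order two decay exponentially, then $(h,0)+P\chi$ may be used in \eqref{eq:sup}, as one sees by cutting off $h$ and $\chi$ separately. The self-similar profiles correspond to the pairs $(h,0)+P\chi$ with $h$ constant and $\chi=\Phi(\theta+\xi t)$. Their quotients are computed by integrating over $\theta$ only.

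The letters $c$ and $K$ denote positive constants that may change from line to line.

\section{Angular profiles for $a<1$}\label{sec:ang}
Until the last subsection we assume $0<|a|<1$. We pass to the limit $p=\infty$ and suppose that an angular profile is optimal there. It then has a dual measure, and we show that no such measure exists. Limits of this kind are a familiar tool for second-order $L^\infty$ problems; compare \cite{KM}.

\subsection{The limiting angular problem}
For a profile $\Phi(\theta)$ we have $u=\beta\Phi$, $z=\Phi'$ and $(X,S,T)=(-au,-az,z'+u)$. Call $\Phi\in W^{2,\infty}(S^1)$ \emph{feasible} if $|Q\Phi|\le1$ almost everywhere, that is,
\[
|T|\le T_*:=(1-a^2u^2-2a^2z^2)^{1/2}.
\]
Put $d=2a^2\rho^2-1$. Then
\begin{equation}\label{eq:d}
d=a^2u^2-T_*^2,\qquad d'=4a^2z(T-au).
\end{equation}
Define
\[
k=\liminf_{p\to\infty}C_p(a)^{1/p},\qquad k_{\ang}=\max\{\norm{P\Phi}_\infty:\Phi\text{ feasible}\}.
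\]
The maximum exists by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{lem:limit}
One has $\limsup_{p\to\infty}C_p^{\ang}(a)^{1/p}\le k_{\ang}$. If $a>0$, then $k_{\ang}\le1/(\sqrt2a)$. If $a<0$, there is an even feasible $\Phi$ with $P\Phi(0)=(k_{\ang},0)$ and $d(0)>0$.
\end{lemma}
\begin{proof}
Choose $\Phi_p$ with $\norm{Q\Phi_p}_p=1$ and $\norm{P\Phi_p}_p^p\ge C_p^{\ang}/2$. As $p\to\infty$, these functions are bounded in each $W^{2,q}$. Every sequence of them has a subsequence converging in $C^1$, and the limit is feasible by weak lower semicontinuity. This gives the first assertion.

Suppose that $\Phi$ is feasible and that $d>0$ at a maximum point $\theta_0$ of $\rho$. Near $\theta_0$ we have $|T|\le T_*<|au|$, and we may assume $u>0$. Then $T-au$ has the sign of $-a$, so \eqref{eq:d} forces $z(\theta_0)=0$. Since $z'=T-u<0$, we have $z<0$ just to the right of $\theta_0$. If $a>0$, then $d$ increases there, which is impossible. Hence $d\le0$ for all feasible profiles when $a>0$.

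If $a<0$, a multiple of $\cos\theta$ gives $2a^2k_{\ang}^2\ge2\beta^2/(1+\beta^2)>1$. So, after a rotation and a change of sign, a maximizer has $P\Phi(0)=(k_{\ang},0)$. Its even part is feasible by convexity and has the same value of $P\Phi(0)$.
\end{proof}

It thus suffices to prove that $k>k_{\ang}$.

\subsection{The dual measure}
\begin{lemma}\label{lem:dual}
Let $\Phi$ be feasible, with $|P\Phi(\theta_0)|\ge k$, and put $e=P\Phi(\theta_0)/|P\Phi(\theta_0)|$. There are a finite positive measure $\mu$ on $\R\times S^1$ and a unit vector field $\nu(\theta)$ such that
\begin{equation}\label{eq:dual}
e\cdot P\chi(0,\theta_0)=\int\nu\cdot Q\chi\dd\mu
\end{equation}
for every smooth $\chi$ with bounded derivatives up to order two. If $\Phi_\eps$ are mollifications of $\Phi$, then $Q\Phi_\eps\to\nu$ in $L^2(\mu)$. If $\Phi$ is even and $\theta_0=0$, then $\nu_3$ and the $\theta$-marginal $\mu_0$ of $\mu$ may be taken even.
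\end{lemma}
\begin{proof}
Letting $p\to\infty$ in \eqref{eq:sup} gives $\norm{P\chi}_\infty\le k\norm{Q\chi}_\infty$ for $\chi\in C_c^\infty$. By the Hahn--Banach and Riesz theorems, the left side of \eqref{eq:dual} is the pairing of $Q\chi$ with a vector measure of total variation at most $k$. In the even case we average this measure with its reflection in $\theta$. Let $\nu\mu$ be its polar decomposition. Cutoffs in $t$ extend \eqref{eq:dual} to the stated class. Since $|Q\Phi_\eps|\le1$,
\[
\int|\nu-Q\Phi_\eps|^2\dd\mu\le2k-2e\cdot P\Phi_\eps(\theta_0),
\]
and the limit of the right side is nonpositive. This proves the convergence, and it shows that $\nu$ depends only on $\theta$.
\end{proof}

In particular, on any open interval where $\Phi$ is smooth we have $\nu=Q\Phi$ $\mu$-almost everywhere. There $\nu\cdot Q\chi=L\chi$, where
\[
L=X\partial_t^2+2S\partial_t\partial_\theta+T\partial_\theta^2+\text{terms of lower order},
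\]
with smooth coefficients depending only on $\theta$. The next lemma says that $\mu$ cannot die out along a characteristic of $L$. Its proof is the geometric optics construction of Lax \cite{Lax}.

\begin{lemma}\label{lem:wave}
In the setting of Lemma~\ref{lem:dual}, let $\theta_-<\theta_0<\theta_+$. Suppose that the restriction of $\Phi$ to $[\theta_-,\theta_+]$ is smooth, and that a smooth function $\sigma$ on this interval satisfies
\begin{equation}\label{eq:eik}
X-2S\sigma+T\sigma^2=0,\qquad S-T\sigma\ne0,\qquad (u-\sigma z)(\theta_0)\ne0.
\end{equation}
Put $E_\eta=(\theta_-,\theta_-+\eta)\cup(\theta_+-\eta,\theta_+)$. Then $\mu_0(E_\eta)\ge c\eta$ for all small $\eta>0$.
\end{lemma}
\begin{proof}
Let $\varphi=t-\int_{\theta_0}^\theta\sigma$ and $\chi=A(\theta)\sin n\varphi$. By \eqref{eq:eik}, the term of order $n^2$ in $L\chi$ vanishes, and
\[
L\chi=n\bigl[2(S-T\sigma)A'+bA\bigr]\cos n\varphi+O(1)\qquad(n\to\infty),
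\]
with a smooth function $b$ independent of $A$. Let $A_0$ make the bracket zero, with $A_0(\theta_0)=1$. Take $A=\zeta A_0$, where $\zeta\in C_c^\infty(\theta_-,\theta_+)$ equals one off $E_\eta$ and $|\zeta'|\le2/\eta$. Then $P\chi(0,\theta_0)=n(1,-\sigma(\theta_0))$. Dividing \eqref{eq:dual} by $n$ and letting $n\to\infty$, we obtain
\[
0<|e\cdot(1,-\sigma(\theta_0))|\le K\eta^{-1}\mu_0(E_\eta).\qedhere
\]
\end{proof}

\subsection{The range $0<a<1$}
\begin{proposition}\label{prop:pos}
If $0<a<1$, then $k>1/(\sqrt2a)$.
\end{proposition}
\begin{proof}
We join the profiles $\Phi_0=\beta^{-1}\sin\beta\theta$ and $\Phi_1=\sin\theta$. They satisfy
\[
|P\Phi_0|=1,\qquad|Q\Phi_0|^2=2a^2,\qquad|Q\Phi_1|^2=2a^2-a^2(1-\beta^2)\sin^2\theta.
\]
Let $Z$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and convex where $Z\le\beta/4$. For small $\eps>0$ and $|\theta|\le\pi$, put
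\[
\zeta=Z\bigl(\eps\log(|\theta|/\eps)\bigr),\qquad D=\Phi_1-\Phi_0,\qquad\Phi=\Phi_0+\zeta D.
\]
Then $\Phi$ is smooth, odd and periodic. It equals $\Phi_0$ near zero and $\Phi_1$ for $|\theta|\ge\eps$.

We claim that $|Q\Phi|^2\le2a^2$. It suffices to consider $0<\theta\le\eps$, where $D=-\frac16(1-\beta^2)\theta^3+O(\theta^5)$. Write $Q\Phi=\bar Q+(0,e_2,e_3)$, with $\bar Q=(1-\zeta)Q\Phi_0+\zeta Q\Phi_1$ and
\[
e_2=-\sqrt2a\zeta'D=O(\eps\theta^2),\qquad e_3=2\zeta'D'+\zeta''D=O(\eps\theta).
\]
We have
\[
\bar Q_2=-\sqrt2a+O(\theta^2),\qquad\bar Q_3=a\theta\bigl((1-\zeta)\beta-\zeta\bigr)+O(\theta^3),
\]
and convexity gives $|\bar Q|^2\le2a^2-c\zeta\theta^2$. Where $\zeta\ge\beta/4$, the corrections change $|\bar Q|^2$ by $O(\eps\theta^2)$, so the claim holds for small $\eps$. Where $\zeta<\beta/4$, we have $\bar Q_3\ge c\theta$ and $\zeta''\ge-\zeta'/\theta$. Hence $e_2\ge0$ and $e_3\le\zeta'(2D'-D/\theta)\le0$. Both corrections then reduce the modulus of the corresponding component, and the claim follows.

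On $[-2\eps,2\eps]$ we have $X,T=O(\eps)$ and $S=-a+O(\eps^2)$. Thus $\sigma=X/(S-\sqrt{S^2-XT})$ is smooth and satisfies the first two conditions in \eqref{eq:eik}. Choose $\theta_0>0$ so small that $\Phi=\Phi_0$ near $\theta_0$. At this point $u>0$ and $(X,S,T)=a(-u,-z,u)$. The equation for $\sigma$ then gives $u-\sigma z=u(1+\sigma^2)/2>0$.

If $k\le1/(\sqrt2a)$, both preceding lemmas apply to $\Phi/(\sqrt2a)$, with $\theta_\pm=\pm2\eps$. But $|Q\Phi|<\sqrt2a$ for $\eps\le|\theta|\le2\eps$. Since $|\nu|=1$, the measure $\mu_0$ vanishes there. This contradicts Lemma~\ref{lem:wave}.
\end{proof}

\subsection{The range $-1<a<0$}
\begin{proposition}\label{prop:neg}
If $-1<a<0$, then $k>k_{\ang}$.
\end{proposition}
\begin{proof}
Let $\Phi$ be the even maximizer from Lemma~\ref{lem:limit}. We first note that
\begin{equation}\label{eq:inside}
T_*>0\quad\text{at every point where $u>0$ and $z\le0$.}
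\end{equation}
Indeed, if $T_*=0$ at such a point, then $T$ is small nearby and $z'=T-u<0$. Just to the right we then have $z<0$ and, since $\beta<2$,
\[
(u^2+2z^2)'=2z\bigl((\beta-2)u+2T\bigr)>0.
\]
This violates feasibility.

Assume $k\le k_{\ang}$, and apply Lemma~\ref{lem:dual} with $\theta_0=0$. Then $\nu_1=-au$, $\nu_2=-\sqrt2az$ and $|\nu_3|=T_*$ $\mu$-almost everywhere. Put $y=\nu_3\mu_0$. Testing \eqref{eq:dual} with functions of $\theta$ gives
\begin{equation}\label{eq:y}
(y'-2a^2z\mu_0)'+\beta y+a^2\beta u\mu_0=\beta\delta_0
\end{equation}
in the sense of distributions. Hence $y'$ is a measure and $y$ is a bounded function. On the open set $\{T_*>0\}$, the measure $\mu_0$ has the locally bounded density $|y|/T_*$. By \eqref{eq:y}, $y$ is locally Lipschitz there, so this density is continuous. Using \eqref{eq:y} once more, $y'$ is continuous on this set except for a jump of size $\beta$ at zero. As $y$ is even, $y'(0\pm)=\pm\beta/2$. Finally, $Q\Phi_\eps\to Q\Phi$ Lebesgue almost everywhere, so
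\[
T=T_*\operatorname{sgn}y\quad\text{almost everywhere on }\{T_*>0,\ y\ne0\}.
\]

\emph{Case 1: $y(0)\ge0$.} Then $y>0$ in a punctured neighbourhood of zero. So $\Phi''=T_*-\beta\Phi$ there, and $\Phi$ is smooth near zero. Since $X(0)>0$, $T(0)>0$ and $S(0)=0$, the operator $L$ is elliptic. Put
\[
R=\frac{(t-\eps)^2}{X(0)}+\frac{\theta^2}{T(0)}+\eps^2.
\]
A direct computation gives $(X(0)\partial_t^2+T(0)\partial_\theta^2)R^{1/4}\ge\frac14R^{-3/4}$. The second derivatives of $R^{1/4}$ are $O(R^{-3/4})$ and the lower ones are $O(R^{-1/4})$. Hence $LR^{1/4}\ge0$ on a fixed neighbourhood of the origin for all small $\eps$. Let $\zeta\ge0$ be a fixed cutoff supported there and equal to one near the origin. For $\chi=-\zeta R^{1/4}$ we have $L\chi\le K$, uniformly in $\eps$, whereas $(\chi_t+\beta\chi)(0,0)\ge c\eps^{-1/2}$. This contradicts \eqref{eq:dual}.

\emph{Case 2: $y(0)<0$.} Let $(-\theta_1,\theta_1)\subset(-\pi,\pi)$ be the largest interval on which $u>0$, $T_*>0$ and $y<0$. On it $T=-T_*$ and $z'<0$. Hence $z<0$ on $(0,\theta_1]$, and $\theta_1<\pi$ because $z(\pi)=0$. By \eqref{eq:d}, on $(0,\theta_1)$,
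\[
d'=\frac{4a^2z}{|a|u+T_*}\,d,\qquad\text{so}\qquad d>0,\quad(\log d)'\ge\frac{4|a|z}u=\frac{4|a|}\beta(\log u)'.
\]
Therefore $cu^{4|a|/\beta}\le d\le a^2u^2$. Since $4|a|/\beta<2$, it follows that $u(\theta_1)>0$. By \eqref{eq:inside}, $T_*(\theta_1)>0$, and maximality gives $y(\theta_1)=0$.

Thus the restriction of $\Phi$ to $[-\theta_1,\theta_1]$ is smooth, with $X>0>T$. The function $\sigma=X/(S-\sqrt{S^2-XT})$ satisfies \eqref{eq:eik}, because $z(0)=0$. The density $|y|/T_*$ tends to zero at $\pm\theta_1$, so $\mu_0(E_\eta)=o(\eta)$. This contradicts Lemma~\ref{lem:wave}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:angular} for $a<1$]
For $0<|a|<1$, combine Lemma~\ref{lem:limit} with Propositions~\ref{prop:pos} and~\ref{prop:neg}. For $a\le-1$, the profile $\Phi=|\cos\theta|^\beta$ is of class $C^2$ and represents $\psi=|x_1|^\beta$. It has $\norm{P\Phi}_\infty=\beta$ and $\norm{Q\Phi}_\infty=\beta|a|$. Hence $\liminf C_p^{\ang}(a)^{1/p}\ge1/|a|$, and \eqref{eq:universal} gives both limits.
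\end{proof}

\section{The size of the gap for $a\ge1$}\label{sec:gap}
We first show that self-similar profiles never improve on the radial value. We then construct tests that do, and prove a matching upper bound.

\subsection{Self-similar profiles}
\begin{proposition}\label{prop:ss}
If $a\ge1$, then $C_p^{\sls}(a)=B^{-p/2}$ for every $p\ge1$.
\end{proposition}
\begin{proof}
Let $U$ be a compatible pair depending only on $\theta+\xi t$. By continuity we may assume $p>1$. As in \cite{SY}, we pair \eqref{eq:rows} with $(-aU,U^\perp)$ and obtain
\begin{equation}\label{eq:pair}
\sqrt B\,\rho\,|QU|\ge B\rho^2-a\xi\,U\cdot U'+uz'-zu'.
\end{equation}
Put $y=u-\xi z$. Then $y'=\beta z$ by \eqref{eq:comp}, and $uz'-zu'=yz'-zy'$. Regard $\rho$ as a function of $(y,z)$ and set $G(y,z)=\int_0^z\rho(y,s)^{p-2}\dd s$. This function is continuous and homogeneous of degree $p-1$, and $zG\ge0$. By Euler's identity, $yG$ is $C^1$ with gradient $(pG-z\rho^{p-2},y\rho^{p-2})$. Integrating the derivative of $yG$ around the circle gives
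\[
\int_0^{2\pi}\rho^{p-2}(yz'-zy')=-p\beta\int_0^{2\pi}zG\ge0.
\]
Now multiply \eqref{eq:pair} by $\rho^{p-2}$ and integrate. We find $\sqrt B\int\rho^p\le\int\rho^{p-1}|QU|$, and H\"older's inequality gives the upper bound. Equality holds for $U=(1,0)$.
\end{proof}

\subsection{Crossing fronts}
In this subsection $a\ge1/2$. Put
\[
m=a-\frac12+\frac1{2a},\qquad\delta=\frac{a+1}{2am},\qquad\tau=mt,\qquad\vartheta=m\sqrt a\,\theta.
\]
Then $m\asymp a$, $\delta\asymp1/a$, $m+\beta=m\delta$ and $B=am(1+\delta)$. Call $\Theta$ an \emph{allowed period} if $2\pi m\sqrt a/\Theta$ is an integer. Since $2\pi m\sqrt a>2$, there is an allowed period in $[2,4]$.

Let $W(\tau,\vartheta)$ be smooth, with an allowed period $\Theta$ in $\vartheta$, and assume that
\begin{equation}\label{eq:M}
2\le\Theta\le M,\qquad e^\tau|D^jW|\le M\quad(j=0,1,2).
\end{equation}
Define $\chi=m^{-1}e^\tau W$ and $V=(1,0)+\eps P\chi$. The first component of $P\chi$ is $v=e^\tau(W_\tau+\delta W)$. With $\Box=\partial_\tau^2-\partial_\vartheta^2$, differentiation gives
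\[
(-a,0,1)\cdot Q\chi=-av_t+Bv+\chi_{\theta\theta}=-am\,e^\tau(\Box W-\delta^2W)
\]
and
\[
Q\chi=\bigl(O(a),\ O(a^{3/2}),\ am\,e^\tau W_{\vartheta\vartheta}+O(1)\bigr),
\]
where the constants depend only on $M$. Since $Q(1,0)=(-a,0,1)$,
\begin{equation}\label{eq:QV}
|QV|^2=B-2\eps am\,e^\tau(\Box W-\delta^2W)+\eps^2|Q\chi|^2.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $0<\eps\le a^{-3}$, $0<w<1$ and $\lambda_1,\lambda_2\ge1$. Suppose that $|QV|\le\lambda_1\sqrt B$ everywhere, and that $|V|\ge\lambda_2$ on the square $|\tau|,|\vartheta|\le w$. Then
\[
B^{p/2}C_p(a)\ge c(M,w)\,(\lambda_2/\lambda_1)^p\qquad(1\le p<\infty).
\]
\end{lemma}
\begin{proof}
Fix a smooth $\ell(\tau)\ge0$ that vanishes on $[-1,1]$ and equals $|\tau|$ for $|\tau|\ge2$. Put $h=e^{-\ell/p}$ and $U=(h,0)+\eps P(h\chi)$. Then $U=V$ on the square, and
\[
QU-hQV=(h_t,0,0)+\eps\bigl(2h_t\chi_t+h_{tt}\chi+(\beta-a)h_t\chi,\ \sqrt2h_t\chi_\theta,\ h_t\chi\bigr).
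\]
Here $h_t=O(ah/p)$, $h_{tt}=O(a^2h/p)$, $\chi=O(1/a)$, $\chi_t=O(1)$ and $\chi_\theta=O(\sqrt a)$. So the difference is $O(ah/p)$, and $|QU|^p\le KB^{p/2}\lambda_1^pe^{-\ell}$. Integrate in $(\tau,\vartheta)$ over one period and use \eqref{eq:sup}.
\end{proof}

Let $g$ be smooth and nonincreasing, equal to one on a neighbourhood of $(-\infty,0]$ and to zero on $[L,\infty)$. Our basic function is
\[
W_0(\tau,\vartheta)=\sum_{j\in\mathbb Z}g(\tau+\vartheta-j\Theta)\,g(\tau-\vartheta+j\Theta).
\]
The $j$th term vanishes unless $|\vartheta-j\Theta|\le L-\tau$. Thus $W_0=0$ for $\tau\ge L$, and for $\tau<L$ at most $1+L-\tau\le e^{L-\tau}$ terms are nonzero at any point. Each term contributes four times a product of two values of $g'$ to $\Box W_0$. Consequently,
\begin{equation}\label{eq:W0}
0\le e^\tau W_0\le e^L,\qquad\Box W_0\ge0,\qquad|D^jW_0|\le K(g,j)(1+|\tau|).
\end{equation}

\begin{proposition}\label{prop:lower}
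There is an absolute $c>0$ such that $B^{p/2}C_p(a)\ge c\,e^{cp/a^4}$ for all $a\ge1/2$ and $p\ge1$.
\end{proposition}
\begin{proof}
Take $L=1/10$, $g=1$ on $(-\infty,1/20]$, $\Theta\in[2,4]$ and $W=W_0$. Since $am\delta=(a+1)/2\le5B/8$ and $\frac58e^{1/10}<0.7$, \eqref{eq:QV} and \eqref{eq:W0} give
\[
|QV|^2\le B\bigl(1+1.4\,\eps\delta+K\eps^2a^2\bigr).
\]
For $\eps=c_0a^{-3}$ with a small absolute $c_0$, we may therefore take $\lambda_1=1+0.8\,\eps\delta$. On the square with $w=1/40$ we have $W=1$, so
\[
|V|=1+\eps\delta e^\tau\ge1+0.9\,\eps\delta=:\lambda_2.
\]
As $\eps\delta\asymp a^{-4}$, Lemma~\ref{lem:transfer} finishes the proof.
\end{proof}

To reach the coefficient $2$, we cancel the quadratic term in \eqref{eq:QV} and optimize $g$.

\begin{proposition}\label{prop:sharplower}
For each $\eta>0$ there is $c_\eta>0$ such that $B^{p/2}C_p(a)\ge c_\eta e^{(2-\eta)p/a^4}$ for all $a\ge1/c_\eta$ and $p\ge1$.
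\end{proposition}
\begin{proof}
We may assume $\eta<1$. Put $\mathcal G(g)=4-32\int_0^\infty e^sg''(2s)^2\dd s$. The function $g_*$ given by $g_*(2s)=(1+s)e^{-s}$ is decreasing and has $g_*(0)=1$, $g_*'(0)=0$ and $\mathcal G(g_*)=2$. Approximate $-g_*'$ in $H^1(e^{s/2}\dd s)$ by nonnegative functions in $C_c^\infty(0,\infty)$ with integral one. This gives a function $g$ of the type considered above with $\mathcal G(g)>2-\eta/2$. From now on, constants may depend on $g$.

For large $a$, choose an allowed period $\Theta\in[4L+4,8L+8]$. Put $F=32e^\tau(\partial_\vartheta^2W_0)^2$, and solve $\Box W_1=F$ by d'Alembert's formula,
\[
W_1(\tau,\vartheta)=\frac12\int_\tau^\infty\int_{\vartheta-(s-\tau)}^{\vartheta+(s-\tau)}F(s,\vartheta')\dd\vartheta'\dd s.
\]
The function $F$ and its derivatives are bounded and vanish for $\tau\ge L$. Hence $W=8W_0+a^{-1}W_1$ satisfies \eqref{eq:M} uniformly in $a$. Take $\eps=a^{-3}$. Since $am=a^2+O(a)$ and $\Box W_0\ge0$,
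\[
-2\eps am\,e^\tau(\Box W-\delta^2W)\le-2a^{-2}e^\tau F+O(a^{-3}),\qquad
\eps^2|Q\chi|^2=2a^{-2}e^\tau F+O(a^{-3}).
\]
By \eqref{eq:QV}, we may take $\lambda_1=1+O(a^{-5})$.

Near the origin, $W_0=1$. Moreover, $W_1$ there involves only the term $j=0$ of $W_0$, so it is independent of $a$. Since $\delta=1/(2a)+O(a^{-2})$, the first component of $V$ near the origin is
\[
1+a^{-4}e^\tau(4+\partial_\tau W_1)+O(a^{-5}).
\]
For $0\le s\le L$ we have $\partial_\vartheta^2W_0(s,\pm s)=g''(2s)$, and therefore
\[
4+\partial_\tau W_1(0,0)=4-\frac12\int_0^\infty\bigl(F(s,s)+F(s,-s)\bigr)\dd s=\mathcal G(g).
\]
Thus $|V|\ge1+(2-2\eta/3)a^{-4}$ on a fixed square for all large $a$. The conclusion follows from Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{The upper bound}
\begin{proposition}\label{prop:upper}
As $a\to\infty$, uniformly in $p\ge1$,
\[
B^{p/2}C_p(a)\le3\exp\bigl((2+o(1))p/a^4\bigr).
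\]
\end{proposition}
\begin{proof}
Let $U$ be a test in \eqref{eq:sup}. By continuity we may assume $p>1$, and we normalize $\norm{QU}_p=1$. For $\omega\in\R$, put $\ell_\omega=u+\omega z$ and $n(\omega)=\norm{\ell_\omega}_p$. Compatibility gives
\[
(-\partial_t+\omega\partial_\theta)\ell_\omega+(a+\omega^2)\ell_\omega-\omega(1+\omega^2)z=-X+\omega^2T.
\]
Multiply by $|\ell_\omega|^{p-2}\ell_\omega$ and integrate. The function $n$ is Lipschitz and has at most one zero, so H\"older's inequality yields
\begin{equation}\label{eq:n}
(a+\omega^2)n-\omega(1+\omega^2)n'\le\sqrt{1+\omega^4}\qquad\text{almost everywhere.}
\end{equation}
For $0\le s\le a$, set
\[
\omega(s)=a^{-1/2}e^{(s-1)/a},\qquad N(s)=\sqrt B\,n(\pm\omega(s))-1,\qquad q(s)=\frac{a+\omega^2}{a(1+\omega^2)}=1+O(1/a).
\]
Since $B(1+\omega^4)=(a+\omega^2)^2+(a\omega^2-1)^2$, inequality \eqref{eq:n} implies
\[
qN-N'\le q\,\frac{(e^{2(s-1)/a}-1)^2}{2a^2}.
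\]
Also $N(a)\le1$ for large $a$, by \eqref{eq:shift}. Integrating and using dominated convergence, we find
\[
N(0)\le e^{-a/2}+\frac1{2a^2}\int_0^aq\,e^{-\int_0^sq}\,(e^{2(s-1)/a}-1)^2\dd s
=\frac{2+o(1)}{a^4}\int_0^\infty(s-1)^2e^{-s}\dd s.
\]
The last integral equals one.

Put $\omega_1=\omega(0)$. If $|z|\le2\omega_1|u|$, then $\rho\le|u|+\omega_1|z|=\max|\ell_{\pm\omega_1}|$. Otherwise $z^2\ge u^2/a$, so $z^2\ge\rho^2/a^2$ and $B\rho^2\le a^2(u^2+2z^2)$. Together with \eqref{eq:shift}, this gives
\[
B^{p/2}\int\rho^p\le2\Bigl(1+\frac{2+o(1)}{a^4}\Bigr)^p+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, and of Theorem~\ref{thm:angular} for $a\ge1$]
Part (i) is Proposition~\ref{prop:ss}, and part (iii) follows from Propositions~\ref{prop:sharplower} and~\ref{prop:upper}. The lower bound in (ii) is Proposition~\ref{prop:lower}. The upper bound follows from Proposition~\ref{prop:upper} for large $a$. For bounded $a\ge1$, it follows from \eqref{eq:universal}, which gives $B^{p/2}C_p(a)\le e^{p/(2a^2)}$. Finally, (i) and (ii) imply Theorem~\ref{thm:angular} for $a\ge1$.
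\end{proof}

\section{The transition to the radial branch}\label{sec:rad}
Proposition~\ref{prop:upper} loses a factor $3$, which we must now remove. We use homogeneous fluxes, as in \cite[Section~4.2]{Das}. The new point is that we first bound an energy larger than $\int\rho^p$, with a weight that depends on the direction of $U$ and varies exponentially in $p$.

\subsection{A weighted calibration}
Write $U=\rho(\cos\alpha,\sin\alpha)$ and $s=\sin\alpha$. For a smooth positive periodic function $h(\alpha)$, put $\omega=h'/(ph)$ and $\lambda=h''/(p^2h)$. Define $Y\ge0$, $\tilde h$ and $\Gamma$ by
\begin{gather*}
Y^2=1+\lambda^2-2(1-\lambda)\omega s\cos\alpha-\tfrac12s^2\bigl((1-\lambda)^2-4\omega^2\bigr),\\
\tilde h=\frac{a(a+\lambda)}B\,h,\qquad\Gamma=\frac{a+\lambda}{\sqrt B\,Y}.
\end{gather*}

\begin{lemma}\label{lem:cal}
Let $a>0$. If $Y>0$ and $1\le\tilde h\le\Gamma^p$ for all $\alpha$, then $C_p(a)=B^{-p/2}$.
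\end{lemma}
\begin{proof}
With $e=U/\rho$, the functions $H_1=\rho^ph/p$ and $H_2=\rho^ph'/p^2$ of $U$ have gradients $\rho^{p-1}h(e+\omega e^\perp)$ and $\rho^{p-1}h(\omega e+\lambda e^\perp)$. They are locally Lipschitz, and $DU=0$ almost everywhere on $\{U=0\}$. Thus $\int(-\partial_tH_1+\partial_\theta H_2)=0$ and \eqref{eq:rows} give
\[
\int\rho^ph\,(a+\lambda)=\int\rho^{p-1}h\,\Bigl(\omega s-\cos\alpha,\ -\frac{(1+\lambda)s}{\sqrt2},\ \omega s+\lambda\cos\alpha\Bigr)\cdot QU,
\]
with both integrals taken over $\{U\ne0\}$. The displayed vector has length $Y$. Multiplying by $a/B$, we obtain
\[
\int\rho^p\tilde h\le B^{-1/2}\int\rho^{p-1}\frac{\tilde h}\Gamma|QU|\le B^{-1/2}\int(\rho^p\tilde h)^{1-1/p}|QU|.
\]
By H\"older's inequality, $\int\rho^p\le\int\rho^p\tilde h\le B^{-p/2}\int|QU|^p$.
\end{proof}

\subsection{Choice of the weight}
\begin{proposition}\label{prop:radial}
There are absolute constants $a_0,\eps>0$ such that $C_p(a)=B^{-p/2}$ whenever $a\ge a_0$ and $1\le p\le\eps^2a^4$.
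\end{proposition}
\begin{proof}
Put $R=\eps a^2$, so that $p\le R^2$. We will choose $a_0$ after $\eps$, and large enough that $R\ge2$. The constants $c,K$ below do not depend on $\eps$, $a$ or $p$. Let $\kappa=\sqrt{1-1/R}$ and
\[
h=e^{E(\xi)},\qquad\xi=\frac{ps}{\sqrt a},\qquad E(\xi)=\log\cosh(\kappa\xi)+\sqrt{R^2+\xi^2}-R.
\]
Both $\tilde h$ and $\Gamma$ are even functions of $s$, so we assume $s\ge0$. Write $x=\xi/\sqrt{R^2+\xi^2}$ and $y=\min(1,\xi)$. Then $x\le y$ and
\[
E'=\kappa\tanh(\kappa\xi)+x,\qquad E''=\kappa^2\cosh^{-2}(\kappa\xi)+R^{-1}(1-x^2)^{3/2}\le1.
\]
Hence $0\le E'\le\min(\xi,2y)$. Moreover,
\[
D:=E'^2+E''-1=2\kappa x\tanh(\kappa\xi)+x^2-\frac{1-(1-x^2)^{3/2}}R
\]
satisfies $0\le D\le3xy$. The chain rule gives
\[
\omega=\frac{E'\cos\alpha}{\sqrt a},\qquad a\lambda=(1+D)\cos^2\alpha-\frac{a\xi E'}{p^2}.
\]
Since $a\xi^2/p^2=s^2$, it follows that
\begin{equation}\label{eq:lam}
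-2s^2\le a\lambda-1\le3xy,\qquad|\lambda|\le4/a,\qquad\omega^2\le4/a.
\end{equation}
In particular, $Y>0$ for large $a$. Also $\tilde h=h\,(1+(a\lambda-1)/B)$ and $h\ge1+\xi^2/4$. Thus, for large $a$,
\begin{equation}\label{eq:ht}
\tilde h\ge\Bigl(1+\frac{s^2}{4a}\Bigr)\Bigl(1-\frac{2s^2}B\Bigr)\ge1,\qquad\log\tilde h\le E+\frac{3xy}{a^2}.
\end{equation}

To estimate $\Gamma$, use $B(1+\lambda^2)=(a+\lambda)^2+(a\lambda-1)^2$ to write
\[
\Gamma^{-2}=\Bigl(1+\frac{(a\lambda-1)^2}{(a+\lambda)^2}\Bigr)\frac{Y^2}{1+\lambda^2}.
\]
The inequality $\log(1+t)\le t$ gives
\[
\log\Gamma\ge-\frac{(a\lambda-1)^2}{2(a+\lambda)^2}+\frac{1-\lambda}{1+\lambda^2}\,\omega s\cos\alpha+\frac{(1-\lambda)^2-4\omega^2}{4(1+\lambda^2)}\,s^2.
\]
Here $\omega s\cos\alpha=\xi E'/p-E's^3/\sqrt a$. By \eqref{eq:lam} and \eqref{eq:ht}, for large $a$,
\[
p\log\Gamma-\log\tilde h\ge\xi E'-E+\frac{ps^2}5-K\Bigl(\frac{\xi y}a+\frac{px^2}{a^2}\Bigr).
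\]
Since $t\tanh t-\log\cosh t\ge c\min(1,t^2)$,
\[
\xi E'-E\ge cy^2+R\bigl(1-\sqrt{1-x^2}\bigr)\ge cy^2+\tfrac12Rx^2.
\]

It remains to absorb the two negative terms. First, $px^2/a^2\le\eps Rx^2$. If $\xi\le R$, then $\xi\le\sqrt2Rx$, and
\[
\frac{\xi y}a\le\sqrt{2\eps}\,(\sqrt R\,x)\,y.
\]
If $\xi>R$, then $\sqrt2x\ge1$. Using $\sqrt p\le R$, we get
\[
\frac{\xi y}a=\frac{ps}{a^{3/2}}\le\sqrt{2\eps}\,(\sqrt R\,x)(\sqrt p\,s).
\]
For a small absolute $\eps$, both negative terms are therefore dominated by $cy^2+Rx^2/2+ps^2/5$. Hence $\tilde h\le\Gamma^p$, and Lemma~\ref{lem:cal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
The first assertion is Proposition~\ref{prop:radial}. For $0<a\le1/2$, the strict inequality holds for every $p$ by \cite[Theorem~1.3(i)]{Das}. For $1/2\le a\le p^{1/4}/K$, Proposition~\ref{prop:lower} gives $B^{p/2}C_p(a)\ge ce^{cK^4}$, which exceeds one when $K$ is large.
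\end{proof}

\section{The remaining problem}\label{sec:rest}
Our results rule out a general reduction of Maz'ya's problem to self-similar profiles. They do not give the exact value of $C_p(a)$ where that reduction fails. Theorem~\ref{thm:transition} places the positive transition between two multiples of $p^{1/4}$. We do not know whether it occurs at a single point, or whether its position divided by $p^{1/4}$ has a limit.

For $0<|a|<1$, the proof of Theorem~\ref{thm:angular} gives no explicit bound on $p$, and it does not compare $C_p$ with $C_p^{\sls}$. It would be of interest to find the exact set of exponents for which $C_p(a)=C_p^{\ang}(a)$ for all $a\ne0$. This set contains $p=2$, and by Theorem~\ref{thm:gap} it is bounded.

\end{document}
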